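\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\sS}{\mathcal S}

\begin{document}

\title[Hardy's Uncertainty Principle by Time Reversal]{Hardy's Uncertainty Principle by Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier transform, uncertainty principle, Schr\"odinger group}
\subjclass[2020]{Primary: 42B10. Secondary: 35Q41}

\begin{abstract}
We prove the sharp Hardy uncertainty principle by a short real-variable argument, which treats all dimensions and the $L^2$, $L^\infty$ and distributional end-point cases at once. A Gaussian integral shows that the Fourier transform, conjugated by $e^{-|x|^2/2}$, reverses the time of the free Schr\"odinger group. The time frequencies of a free wave lie on a half-line, so only the frequency zero can occur.
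\end{abstract}
\maketitle

\section{Introduction}\label{S: 1}

Hardy's uncertainty principle \cite{Har} says that the Gaussian marks the limit for the simultaneous decay of a function $h$ and of
\[
\widehat h(\xi)=(2\pi)^{-\frac n2}\int_{\Rn}e^{-i\xi\cdot x}h(x)\,dx .
\]
Its $L^2$ form is due to Cowling and Price \cite{CP}; for $n>1$ see \cite{SST}. In the two statements below $n\ge 1$, $\alpha,\beta>0$, and $h$ may take complex values.

\begin{theorem}\label{T: 1}
Let $\alpha\beta\le 4$. If $e^{|x|^2/\beta^2}h$ and $e^{4|\xi|^2/\alpha^2}\widehat h$ belong to $L^2(\Rn)$, then $h=0$.
\end{theorem}

\begin{theorem}\label{T: 2}
Let $e^{|x|^2/\beta^2}h$ and $e^{4|\xi|^2/\alpha^2}\widehat h$ belong to $L^\infty(\Rn)$. Then $h=0$ when $\alpha\beta<4$, and $h=c\,e^{-|x|^2/\beta^2}$ for some $c\in\C$ when $\alpha\beta=4$.
\end{theorem}

The usual proof rests on the Phragm\'en--Lindel\"of principle. Hardy gave a second one, in which $h$ is integrated against Gaussians of complex variance and the result is continued analytically. Fern\'andez-Bertolin and Malinnikova \cite{FM} developed this idea. Their proof uses Liouville's theorem and, at the end-point, the study of a pole followed by a moment argument. They also give a short proof, after Hedenmalm \cite{Hed}, of Beurling's theorem on the line. It yields Theorem \ref{T: 1} for $n=1$ by analytic continuation, removal of singularities and Liouville's theorem.

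Proofs without Complex Analysis have been harder to find; see the survey \cite{FV}. Those of Tao \cite{Tao} and of Pauwels and de Gosson \cite{PG} do not reach the sharp constant. Escauriaza, Kenig, Ponce and Vega \cite{EKPV08,EKPV10} obtained the range $\alpha\beta<4$ from log-convexity estimates for Schr\"odinger evolutions, improved through an infinite iteration. Together with Cowling \cite{CEKPV}, they then gave the first real-variable proof of Theorems \ref{T: 1} and \ref{T: 2} in full. It adds to \cite{EKPV10} a second convexity argument, justified by elliptic estimates, and separate steps from $L^2$ to $L^\infty$ and from $n=1$ to $n>1$. A parabolic version of the iteration gives another proof of Theorem \ref{T: 1} \cite{EKPV16}.

The purpose of this note is to give a real-variable proof which needs no weighted estimates, no reduction of the dimension and no special treatment of the end-point. Throughout,
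\[
\gamma(x)=e^{-|x|^2/2}.
\]
We prove directly the distributional form of the principle, which is due to Demange \cite{BD,Dem}. Theorems \ref{T: 1} and \ref{T: 2} follow from it by a dilation.

\begin{theorem}\label{T: 3}
If $g,k\in\sS'(\Rn)$ and $\widehat{\gamma g}=\gamma k$, then $g$ is a polynomial.
\end{theorem}

The idea is the following. The operators $\partial_j+x_j$ commute with the Fourier transform up to a factor $i$, and $(\partial_j+x_j)(\gamma g)=\gamma\,\partial_jg$. Hence the correspondence $g\mapsto k$ turns $\triangle$ into $-\triangle$, and the spectra of these two operators meet only at zero. To exploit this, we show in Lemma \ref{L: 2} that the correspondence turns $e^{it\triangle/2}$ into $e^{-it\triangle/2}$, and then we integrate in $t$.

We use two textbook facts \cite[Theorem 2.3.4 and \S 7.1]{Hor}. The Fourier transform is a bijection of $\sS(\Rn)$ and of $\sS'(\Rn)$, and a distribution supported at the origin is a finite combination of derivatives of the Dirac mass. We also use the formula
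\begin{equation}\label{E: gauss}
(2\pi)^{-\frac n2}\int_{\Rn}e^{-s|x|^2/2+\zeta\cdot x}\,dx=s^{-\frac n2}e^{\zeta^2/2s},\qquad \operatorname{Re}s>0,\ \zeta\in\C^n,
\end{equation}
where $\zeta^2=\zeta_1^2+\dots+\zeta_n^2$ and powers are principal. This too is calculus. It is enough to take $n=1$; call the left side $I(s,\zeta)$. An integration by parts shows that $e^{-\tau^2\zeta^2/2s}I(s,\tau\zeta)$ does not depend on $\tau\in\R$. Polar coordinates give $I(s,0)^2=1/s$, and the sign is fixed by continuity from $s=1$.

The closest earlier arguments are Hardy's second proof and \cite{FM}, from which we take the test functions, namely heat kernels at complex times. For $n=1$ and $y=0$, the pairings in \eqref{E: main} below are Hardy's auxiliary functions after a change of variable. For $t=0$ they are, up to normalization, values of the Bargmann transform, the main tool in \cite{Dem}. The use of the Schr\"odinger flow in a real-variable proof comes from \cite{EKPV08,EKPV10,CEKPV}. What we have not found in the literature is the way these ingredients are used here: the group law takes the place of analytic continuation, and the sign of the time frequencies takes the place of the theorems of Liouville and Phragm\'en--Lindel\"of.

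\section{The real-variable proof}\label{S: 2}

We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing of $\sS'(\Rn)$ with $\sS(\Rn)$, so that $\langle\widehat u,\varphi\rangle=\langle u,\widehat\varphi\rangle$. The free Schr\"odinger group $U(t)=e^{it\triangle/2}$ acts on both spaces as the Fourier multiplier $e^{-it|\xi|^2/2}$. The multiplier is even, so $\langle U(t)u,\varphi\rangle=\langle u,U(t)\varphi\rangle$. Set
\[
K_w(z)=w^{-\frac n2}e^{-z^2/2w},\qquad \operatorname{Re}w>0,\ z\in\C^n.
\]
For $a\in\C^n$, \eqref{E: gauss} shows that the Fourier transform of $K_w(\cdot-a)$ is $e^{-ia\cdot\xi-w|\xi|^2/2}$. Therefore
\begin{equation}\label{E: flow}
U(t)K_{\frac12}(\cdot-a)=K_{\frac12+it}(\cdot-a),\qquad t\in\R .
\end{equation}

\begin{lemma}\label{L: 1}
Let $y\in\Rn$, $|t|<\frac12$ and $w=\frac12+it$. There is $\psi_t\in\sS(\Rn)$ such that
\[
\gamma\psi_t=K_{\overline w}(\cdot-y)\quad\text{and}\quad\gamma\widehat{\psi_t}=K_w(\cdot+iy).
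\]
\end{lemma}

\begin{proof}
Define $\psi_t$ by the first identity. Since $w+\overline w=1$,
\[
\psi_t(x)=\overline w^{\,-\frac n2}\exp\Big(\frac{-w|x|^2+2x\cdot y-|y|^2}{2\overline w}\Big).
\]
This is a Schwartz function, because $|\arg w|<\pi/4$ and so $\operatorname{Re}(w/\overline w)>0$. From \eqref{E: gauss} with $s=w/\overline w$ and $\zeta=y/\overline w-i\xi$,
\[
\widehat{\psi_t}(\xi)=w^{-\frac n2}\exp\Big(\frac{(y-i\overline w\xi)^2-w|y|^2}{2w\overline w}\Big)
=w^{-\frac n2}\exp\Big(\frac{|y|^2-2iy\cdot\xi-\overline w|\xi|^2}{2w}\Big).
\]
After multiplication by $\gamma(\xi)$, the exponent becomes $-(\xi+iy)^2/2w$.
\end{proof}

\begin{lemma}\label{L: 2}
If $g,k\in\sS'(\Rn)$ and $\widehat{\gamma g}=\gamma k$, then
\begin{equation}\label{E: reversal}
\big(\gamma\,U(t)g\big)^{\wedge}=\gamma\,U(-t)k\quad\text{for every } t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $E(t)$ be the left side of \eqref{E: reversal} minus the right side, so that $E(0)=0$. Suppose first that $|t|<\frac12$, and fix $y\in\Rn$. Using in turn Lemma \ref{L: 1} at time $0$, the identity \eqref{E: flow}, and Lemma \ref{L: 1} at time $t$, we get
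\begin{equation}\label{E: main}
\begin{aligned}
\langle E(t),\psi_0\rangle
&=\langle U(t)g,K_{\frac12}(\cdot+iy)\rangle-\langle U(-t)k,K_{\frac12}(\cdot-y)\rangle\\
&=\langle g,K_w(\cdot+iy)\rangle-\langle k,K_{\overline w}(\cdot-y)\rangle\\
&=\langle E(0),\psi_t\rangle=0 .
\end{aligned}
\end{equation}
Now $\psi_0=2^{\frac n2}e^{|y|^2}\gamma(\cdot-2y)$ and $y$ is arbitrary, so $E(t)\ast\gamma=0$. As $\widehat\gamma=\gamma$ has no zeros, $E(t)=0$.

Thus, for $|t|<\frac12$, the pair $\big(U(t)g,U(-t)k\big)$ again satisfies the hypothesis of the lemma. For any other $t$, choose an integer $N>2|t|$ and apply this $N$ times with step $t/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: 3}]
Let $m\in C_0^\infty(\R)$ be supported in $(0,+\infty)$, and let $M$ be the Fourier multiplier $m(|\xi|^2)$. By Fourier inversion there is $\theta\in\sS(\R)$ with
\[
m(r)=\int_\R\theta(t)e^{-itr/2}\,dt .
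\]
For $\phi\in\sS(\Rn)$, the curve $t\mapsto U(t)\phi$ is continuous in $\sS(\Rn)$, and each of its seminorms grows at most polynomially in $t$. Hence the following integrals converge in $\sS(\Rn)$, and on taking Fourier transforms we see that
\begin{equation}\label{E: halfline}
\int_\R\theta(t)\,U(t)\phi\,dt=M\phi,\qquad \int_\R\theta(t)\,U(-t)\phi\,dt=0 .
\end{equation}
The second identity holds because $m(-|\xi|^2)\equiv0$.

By Lemma \ref{L: 2},
\[
\langle g,U(t)(\gamma\widehat\varphi)\rangle=\langle k,U(-t)(\gamma\varphi)\rangle,\qquad t\in\R,\ \varphi\in\sS(\Rn).
\]
Multiply by $\theta(t)$ and integrate. Then \eqref{E: halfline} gives $\langle Mg,\gamma\widehat\varphi\rangle=\langle g,M(\gamma\widehat\varphi)\rangle=0$. Every function in $C_0^\infty(\Rn)$ has the form $\gamma\widehat\varphi$, so $Mg=0$, that is,
\[
m(|\xi|^2)\,\widehat g=0 .
\]
Given $\xi_0\ne0$, we may choose $m=1$ near $|\xi_0|^2$. Hence $\widehat g$ is supported at the origin, and $g$ is a polynomial.
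\end{proof}

\section{The $L^2(\Rn)$ and $L^\infty(\Rn)$ versions and further remarks}\label{S: 3}

\begin{proof}[Proof of Theorems \ref{T: 1} and \ref{T: 2}]
Let $p$ be $2$ or $\infty$, as the case may be. Put
\[
\lambda=\frac{\sqrt8}{\alpha},\qquad f(x)=h(\lambda x),\qquad g=f/\gamma,\qquad k=\widehat f/\gamma,\qquad \delta=\frac{8}{(\alpha\beta)^2}-\frac12\ge0 .
\]
Since $\widehat f(\xi)=\lambda^{-n}\widehat h(\xi/\lambda)$, the hypotheses say that $e^{\delta|x|^2}g$ and $k$ lie in $L^p(\Rn)$. In particular $g$ and $k$ are tempered, and $\widehat{\gamma g}=\gamma k$. By Theorem \ref{T: 3}, $g$ is a polynomial.

A nonzero polynomial $g$ can satisfy $e^{\delta|x|^2}g\in L^p(\Rn)$ only if $\delta=0$, $p=\infty$ and $g$ is a constant $c$. In that case $\alpha\beta=4$, so $\lambda^2=\beta^2/2$ and $h(x)=c\,\gamma(x/\lambda)=c\,e^{-|x|^2/\beta^2}$. In every other case $h=0$.
\end{proof}

\begin{remark}
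The same lines give two other classical variants in $\Rn$, for $\alpha\beta\le4$. Suppose that $e^{|x|^2/\beta^2}h\in L^p$ and $e^{4|\xi|^2/\alpha^2}\widehat h\in L^q$, where $1\le p,q\le\infty$ and one exponent is finite. Then $h=0$, because $g$ must again be a constant $c$, and then $k=c$ as well. If instead both weighted functions are $O\big((1+|\cdot|)^N\big)$, then $g$ is a polynomial of degree at most $N$, which vanishes when $\alpha\beta<4$. This is Hardy's characterization of finite sums of Hermite functions.
\end{remark}

\begin{remark}
The proof relies on exact identities for the free group. It does not recover the results of \cite{EKPV10,EKPV16} for equations with a potential, nor their bounds for the decay at intermediate times.
\end{remark}

\end{document}
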